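\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ann}{Ann}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dt}{\partial t}
\newcommand{\DS}{D_n\langle S\rangle}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{A Direct Proof of the Elimination Theorem for the Annihilator of $f^s$ for Affine Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andres, Levandovskyy and Mart\'in-Morales described the annihilator of $f^s=f_1^{s_1}\cdots f_r^{s_r}$ in $D_n\otimes U(\mathfrak{gl}_r)$ as an elimination ideal. Their theorem underlies an algorithm for the Bernstein-Sato polynomial of an affine variety. We derive it from one commutator identity and the linear independence of falling factorials. The proof needs no Gr\"obner bases, no preimage theorem and no dimension theory. It also covers the method of Brian\c{c}on and Maisonobe, and it remains valid in any characteristic.
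\end{abstract}

\section{Introduction}

This note revisits the main theorem of \cite{ALM10} (Theorem 8.3 there, Theorem \ref{main} below; see also \cite{ALM09}). The theorem obtains the annihilator of $f^s$ in $\DS=D_n\otimes U(\mathfrak{gl}_r)$ by eliminating variables $\dt_1,\ldots,\dt_r$ from an explicit left ideal $J$ of a larger algebra $E$. For $r=1$ it is due to Brian\c{c}on and Maisonobe \cite{BM02}.

The proof in \cite{ALM10} has three stages. First, Gel'fand-Kirillov dimension and Bernstein's inequality show that the Malgrange ideal is maximal, and hence is the annihilator of $f^s$ in the Weyl algebra $D_{n+r}$. Second, this ideal is pulled back to $\DS$ by the preimage theorem of \cite{Lev06}, through an auxiliary algebra with $r$ more variables than $E$. Third, these variables are removed with a Gr\"obner basis, which is verified pair by pair. For $D_n[s]$, a variant of the third stage appears in \cite[Section 3.3]{ABLMS}.

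The closest earlier argument is that of Bahloul and Oaku \cite[Lemma 1.1]{BO}. They determine the annihilator in $D_{n+r}$ by reducing an operator to a polynomial in $x,\dt$ and applying it to $f^s$. This shortens the first stage, but leaves the passage from $D_{n+r}$ to the ideal $J$.

We borrow their idea and use it in $E$ itself, so that the other two stages disappear. The ideal $J$ turns out to be the whole annihilator of $f^s$ in $E$, for two reasons:
\begin{itemize}
\item $E=\K[x,\dt]+J$, because the right-hand side is a left ideal containing $1$;
\item no non-zero element of $\K[x,\dt]$ annihilates $f^s$.
\end{itemize}

Section \ref{prelim} contains the two corresponding lemmas. Section \ref{param} applies them to $D_n[s]$, and Section \ref{variety}, which is independent of Section \ref{param}, proves the main theorem. We claim no originality for the lemmas taken separately, or for the results of Section \ref{param}. Our contribution is the short route to Theorem \ref{main}. We have not had access to the full texts of the preprint \cite{BM02} or of the thesis \cite{Loew}, which also treats varieties, so we cannot exclude an overlap with arguments given there.

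\subsection{Notations}

Let $\K$ be a field of characteristic zero, and let $f_1,\ldots,f_r$ be non-zero elements of $\K[x]=\K[x_1,\ldots,x_n]$. The indices $i,j,k,l$ run from $1$ to $r$, and $m$ runs from $1$ to $n$. We write $D_n$ for the Weyl algebra on $x_m,\partial_m$, and $D_{n+r}$ for the one with the additional generators $t_i,\dt_i$. Algebras and subalgebras contain $1$, and $[a,b]=ab-ba$. The left ideal of an algebra $A$ generated by a set $G$ is denoted by $AG$. Finally, we put
\[
g_m:=\partial_m+\sum_{k}\frac{\partial f_k}{\partial x_m}\,\dt_k .
\]

\section{Preliminaries}\label{prelim}

The first lemma is a general criterion for a set of operators to generate an annihilator.

\begin{lemma}\label{criterion}
Let the algebra $A$ be generated by a subalgebra $C$ and a set $G$, with $[g,C]\subseteq C$ for all $g\in G$. Let $v$ be an element of a left $A$-module which is annihilated by $G$, but by no non-zero element of $C$. Then $\Ann_A(v)=AG$.
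\end{lemma}

\begin{proof}
The subspace $C+AG$ is stable under left multiplication by $C$. It is also stable under left multiplication by each $g\in G$, because
\[
gc=[g,c]+cg\ \in\ C+AG\qquad (c\in C).
\]
So it is a left ideal containing $1$, and $A=C+AG$. Write $P\in A$ as $c+Q$ with $c\in C$ and $Q\in AG$. Then $P\bullet v=c\bullet v$, which vanishes exactly when $c=0$.
\end{proof}

By the Leibniz rule, it suffices to check $[g,c]\in C$ for $c$ in a set of algebra generators of $C$.

Next we recall the module in which $f^s$ lives (cf.\ \cite{BMS06,BO}). Put $s=(s_1,\ldots,s_r)$, and let $M$ be the free module over $\K[x,s,(f_1\cdots f_r)^{-1}]$ on the symbol $f^s$. The $x_m$ act by multiplication. With $\epsilon_i$ the $i$-th unit vector, the other generators of $D_{n+r}$ act by
\begin{equation}\label{action}
\begin{aligned}
\partial_m\bullet h(s)f^s&=\Big(\frac{\partial h}{\partial x_m}+h\sum_k\frac{s_k}{f_k}\frac{\partial f_k}{\partial x_m}\Big)f^s,\\
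t_i\bullet h(s)f^s&=h(s+\epsilon_i)\,f_i\,f^s,\\
\dt_i\bullet h(s)f^s&=-s_i\,h(s-\epsilon_i)\,f_i^{-1}f^s .
\end{aligned}
\end{equation}
This makes $M$ a $D_{n+r}$-module. Indeed, the $t_i$ are bijective, commute with each other and with the action of $D_n$, and satisfy $t_is_j=(s_j+\delta_{ij})t_i$, while $\dt_i$ acts as $-s_it_i^{-1}$. In particular, $-\dt_i\,t_i$ acts as $s_i$. Taking $h=1$ in \eqref{action} gives
\begin{equation}\label{kill}
(t_j-f_j)\bullet f^s=0,\qquad g_m\bullet f^s=0 .
\end{equation}

The second lemma is the computation in the proof of \cite[Lemma 1.1]{BO}.

\begin{lemma}\label{free}
Let $c=\sum_{\alpha\in\N^r}c_\alpha\,\dt^\alpha$ be a finite sum with $c_\alpha\in\K[x]$. If $c\bullet f^s=0$, then all $c_\alpha$ are zero.
\end{lemma}

\begin{proof}
By \eqref{action},
\[
c\bullet f^s=\Big(\sum_\alpha(-1)^{|\alpha|}\,c_\alpha\,f^{-\alpha}\prod_i s_i(s_i-1)\cdots(s_i-\alpha_i+1)\Big)f^s .
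\]
The product belonging to $\alpha$ is $s^\alpha$ plus terms of lower total degree. If some $c_\alpha$ is non-zero, take such an $\alpha$ with $|\alpha|$ maximal. Then the coefficient of $s^\alpha$ in the bracket is $\pm c_\alpha f^{-\alpha}\neq0$.
\end{proof}

From now on $C$ denotes the subalgebra generated by the $x_m$ and the $\dt_i$, in whichever algebra we are working. These generators always commute, so every element of $C$ has the form in Lemma \ref{free}.

\section{The $s$-parametric Annihilator}\label{param}

\subsection{Malgrange's ideal}

Take $A=D_{n+r}$ and $G=\{t_j-f_j,\ g_m\}$. The commutator of an element of $G$ with $x_m$ or $\dt_k$ is a constant. Hence \eqref{kill} and the two lemmas show that $G$ generates the annihilator of $f^s$ in $D_{n+r}$. This is the result of \cite{BO} mentioned above, in the polynomial case. We will not use it.

\subsection{Brian\c{c}on and Maisonobe}

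Let $B$ be the tensor product of $D_n$ with the algebra generated by the $s_j$ and $\dt_k$, in which $[s_j,\dt_k]=\delta_{jk}\dt_k$ and all other pairs of generators commute. It acts on $M$, with $s_j$ acting as $-\dt_j\,t_j$.

\begin{proposition}[\cite{BM02}]\label{BM}
For $G=\{s_j+f_j\dt_j,\ g_m\}$ we have $\Ann_{D_n[s]}(f^s)=BG\cap D_n[s]$.
\end{proposition}

\begin{proof}
The element $s_j+f_j\dt_j$ acts as $-\dt_j(t_j-f_j)$, so $G$ annihilates $f^s$ by \eqref{kill}. The algebra $B$ is generated by $C$ and $G$, and commutators of elements of $G$ with $x_m$ and $\dt_k$ lie in $C$. The two lemmas give $\Ann_B(f^s)=BG$, and we intersect with $D_n[s]$.
\end{proof}

\section{The Annihilator for a Variety}\label{variety}

Let $\DS=D_n\otimes_\K U(\mathfrak{gl}_r)$, where $U(\mathfrak{gl}_r)$ has the generators $S=(s_{ij})$. Let $E=D_n\langle\dt,S\rangle$ be obtained by adjoining $\dt_1,\ldots,\dt_r$, which commute with each other and with $D_n$. The remaining relations are
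\begin{equation}\label{rel}
[s_{ij},s_{kl}]=\delta_{jk}s_{il}-\delta_{il}s_{kj},\qquad [s_{ij},\dt_k]=\delta_{jk}\,\dt_i .
\end{equation}
The natural map $\DS\to E$ is injective, since setting $\dt=0$ defines a left inverse.

In $D_{n+r}$ we have
\[
[-\dt_i\,t_j,\ \dt_k]=\delta_{jk}\,\dt_i,\qquad [-\dt_i\,t_j,\ t_l]=-\delta_{il}\,t_j .
\]
By the Leibniz rule, the elements $-\dt_i\,t_j$ therefore satisfy \eqref{rel}. So there is a homomorphism $\phi:E\to D_{n+r}$ which fixes $D_n$ and the $\dt_i$ and sends $s_{ij}$ to $-\dt_i\,t_j$. Through $\phi$, the algebra $E$ acts on $M$. On $\DS$ this is the action of \cite{BMS06,ALM10}:
\[
s_{ij}\bullet h(s)f^s=s_i\,h(s+\epsilon_j-\epsilon_i)\,\frac{f_j}{f_i}\,f^s .
\]

\subsection{The elimination theorem}

\begin{theorem}[{\cite[Theorem 8.3]{ALM10}}]\label{main}
Let $J$ be the left ideal of $E$ generated by the elements
\[
g_{ij}=s_{ij}+\dt_i\,f_j,\qquad g_m=\partial_m+\sum_k\frac{\partial f_k}{\partial x_m}\,\dt_k .
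\]
Then $\Ann_{\DS}(f^s)=J\cap\DS$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{criterion} with $A=E$, $G=\{g_{ij},g_m\}$ and $v=f^s$.
\begin{enumerate}
\item $C$ and $G$ generate $E$, because $g_{ij}-s_{ij}$ and $g_m-\partial_m$ lie in $C$.
\item As $C$ is commutative, $[g_{ij},c]=[s_{ij},c]$ and $[g_m,c]=[\partial_m,c]$ for $c\in C$. When $c$ is one of the generators of $C$, these commutators equal $0$, $1$ or $\dt_i$. Hence $[g,C]\subseteq C$ for all $g\in G$.
\item $G$ annihilates $f^s$ by \eqref{kill}, because $\phi(g_{ij})=-\dt_i(t_j-f_j)$.
\item No non-zero element of $C$ annihilates $f^s$, by Lemma \ref{free}.
\end{enumerate}
Thus $\Ann_E(f^s)=J$. Intersecting with $\DS$ proves the theorem.
\end{proof}

\begin{example}
For $r\geq2$ the map $\phi$ is not injective, so $E$ cannot be treated as a subalgebra of $D_{n+r}$. For instance, $Q=s_{12}s_{21}-s_{11}s_{22}-s_{11}$ is non-zero in $U(\mathfrak{gl}_r)$, but
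\[
\phi(s_{12}s_{21})=(\dt_1\,t_1)(t_2\,\dt_2)=\phi\big(s_{11}(s_{22}+1)\big).
\]
The theorem forces $Q\in J$, although the proof never examines $\ker\phi$. We can confirm this with the reduction of Lemma \ref{criterion}. Modulo $J$,
\begin{align*}
s_{12}s_{21}&\equiv-f_1\,s_{12}\,\dt_2=-f_1(\dt_2\,s_{12}+\dt_1)\equiv f_1f_2\,\dt_1\dt_2-f_1\dt_1,\\
s_{11}s_{22}&\equiv f_1f_2\,\dt_1\dt_2,\qquad s_{11}\equiv-f_1\dt_1,
\end{align*}
so indeed $Q\equiv0$.
\end{example}

\begin{remark}\label{anyring}
No step divides by an integer. The proofs of Proposition \ref{BM} and Theorem \ref{main} hold word for word over any commutative ring $\K$, provided that the $f_i$ are not zero divisors in $\K[x]$ and the algebras are defined by the same generators and relations.

The route through maximality is not available in this generality. Over a field of characteristic $p$, the element $x_1^p$ is central in $D_{n+r}$. So $x_1^pC\bullet f^s$ is a proper non-zero submodule of $D_{n+r}\bullet f^s=C\bullet f^s$, and the Malgrange ideal is not maximal.
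\end{remark}

\subsection{Computing the intersection}

Gr\"obner bases enter only when one wants to compute $J\cap\DS$. Compare monomials of $E$ first by their degree in $\dt$, then by total degree, and then lexicographically. The commutator of two generators of $E$ has lower total degree than their product, and no higher degree in $\dt$. So this ordering is admissible for $E$, and it eliminates $\dt$.

By the usual elimination property \cite{Lev06}, if $H$ is a left Gr\"obner basis of $J$ for such an ordering, then $H\cap\DS$ is one of $J\cap\DS$. Together with Theorem \ref{main}, this is the correctness of the algorithm \texttt{SannfsVar} of \cite{ALM10}.

\section{Conclusion}

\begin{enumerate}
\item The ideal $J$ is itself an annihilator, and $E=\K[x,\dt]\oplus J$. The elimination theorem is the restriction of this fact to $\DS$.
\item The three algebras $D_{n+r}$, $B$ and $E$ are handled by the same two lemmas. Each is generated by $\K[x,\dt]$ together with operators which annihilate $f^s$ and whose commutators preserve $\K[x,\dt]$.
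\item The commutators among the generators of $J$, which are the critical pair computations of \cite{ALM10}, are never needed. Neither is the assumption on the characteristic.
\end{enumerate}

\end{document}
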